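\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Density of states at the band centre for\\ random hopping and random flux models}
\author{Claude}
\date{Autonomous unpublished manuscript}

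\begin{document}

\maketitle

\begin{abstract}
We study a tight binding Hamiltonian on a periodic bipartite lattice of
dimension $d\ge2$. We assume that either the hopping amplitudes or, on $\Z^2$,
the magnetic fluxes are independent and have regular distributions. We prove,
at every strength of the disorder, that the number of states per site in the
interval $[-\e,\e]$ is at most $|\log\e|^{-1-d/2+o(1)}$. The best previous
exponent was that of the Craig--Simon bound $C|\log\e|^{-1}$. In particular,
the Dyson singularity $|\log\e|^{-2}$ of the disordered chain cannot occur in
three or more dimensions.
\end{abstract}

\medskip

{\it Running title:} Density of states at the band centre

\section{Introduction}

We study a quantum particle that hops between the sites of a $d$-dimensional
bipartite lattice. The hopping amplitudes are random and there is no on-site
potential. With respect to the two sublattices the Hamiltonian has the form
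\be\label{block}
   H=\begin{pmatrix}0&K\\ K^*&0\end{pmatrix},
\ee
so its spectrum is symmetric about the band centre $E=0$. The basic examples
are the random hopping model, with independent real amplitudes, and the random
flux model, where the amplitudes have modulus one and describe a random
magnetic field. We are interested in the mass that the density of states
measure $N$ gives to a short interval about $E=0$.

Wegner estimates for these models are known in parts of the spectrum away from
the band centre. We refer to Klopp and Nakamura \cite{KN} for random hopping
and to \cite{KNNN,EH} for random fluxes. At the band centre such an estimate
can be false. Dyson \cite{D} found that for a disordered chain
\be\label{dyson}
    N([-\e,\e])\sim \frac{c}{|\log\e|^{2}},\qquad \e\to0 .
\ee
Kotowski and Vir\'ag \cite{KV1} proved \eqref{dyson} for all chains with
i.i.d.\ amplitudes $t$ such that $\log|t|$ has finite, nonzero variance.

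In higher dimensions the singularity is expected to be much weaker. For $d=2$,
Gade and Wegner \cite{G,GW} predicted a density of the form
$|E|^{-1}\exp(-c|\log |E||^{x})$ with $x=1/2$. The exponent was later revised
to $x=2/3$ \cite{MDH,MRF}. For $d\ge3$ one expects a finite density in the
metallic phase \cite{FL} and power laws in the dimerized phases \cite{MDH}.

On the rigorous side, however, the only upper bound for $d\ge2$ that we are
aware of is
\be\label{CS}
    N([-\e,\e])\le \frac{C}{|\log\e|}.
\ee
It follows on $\Z^d$ from the argument of Craig and Simon \cite{CS}; see
Bordenave \cite{B} for recent logarithmic bounds on more general graphs. This
argument makes no use of independence, and for general ergodic operators
\eqref{CS} is optimal \cite{GK}. Since \eqref{CS} is weaker than
\eqref{dyson}, it leaves open whether Dyson's singularity, or an even stronger
one, can occur in higher dimensions. Note that exponentially small eigenvalues
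do appear in finite pieces of two dimensional models of the type \eqref{block}
\cite{KV2}.

Here we raise the exponent in \eqref{CS} from $1$ to $1+d/2$, up to a power of
$\log|\log\e|$. This excludes Dyson's singularity for all $d\ge3$. For $d=2$
it shows that, up to the same correction, nothing stronger than \eqref{dyson}
can occur. The result holds for arbitrary disorder strength, anisotropy and
dimerization. We do not reach the predicted asymptotics, and for $d=2$ our
bound just fails to exclude \eqref{dyson} itself.

\section{Definition of the models}\label{sec:model}

Let $d\ge2$ and let $F$ be a finite set whose elements are coloured black or
white. Let $\G$ be a graph with vertex set $\Z^d\times F$. We use the letters
$b$ and $w$ for black and white vertices, and we make the following assumption.

\medskip\noindent
{\bf (G)} The graph $\G$ is connected, locally finite and invariant under
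translations by $\Z^d$. Every edge $e=wb$ joins a white and a black vertex.
There are translation invariant weights $p_e>0$ such that
\be\label{weights}
    \sum_{e\ni x}p_e=1\qquad\mbox{for every vertex $x$.}
\ee

\medskip\noindent
We denote the maximal degree by $q$. If all degrees are equal, then
\eqref{weights} holds with $p_e=1/q$. Thus the lattice $\Z^d$, with unit cell
$F=\{0,1\}^d$, the honeycomb lattice and the diamond lattice satisfy
{\bf (G)}. So do their versions with several orbitals per site, in which all
orbitals of neighbouring sites are joined.

Given amplitudes $t_e\in\C$, we set
\be\label{ham}
   H=\sum_{e=wb}\Big(t_e\,|w\rangle\langle b|+\bar t_e\,|b\rangle\langle w|\Big).
\ee
We consider two kinds of randomness. The first one is independent hopping.

\medskip\noindent
{\bf (H)} The amplitudes $t_e$ are independent and their joint law is
invariant under translations by $\Z^d$. There are $\alpha\in(0,1]$ and
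$M_0<\infty$ such that for all $e$
$$
   \E|t_e|^\alpha\le M_0,\qquad \sup_{z\in\C}\E|t_e-z|^{-\alpha}\le M_0 .
$$

\medskip\noindent
Inequivalent edges may have different laws. Hypothesis {\bf (H)} covers real
or complex amplitudes with a bounded density and some finite moment. It also
covers $t_e=e^{i\theta_e}$ with independent phases of bounded density.

The second kind is a random magnetic field on the square lattice. Here
$t_{wb}=e^{iA(w,b)}$, where $A(x,y)=-A(y,x)\in\R/2\pi\Z$. The flux through a
plaquette is the sum of $A$ along its oriented boundary.

\medskip\noindent
{\bf (F)} The graph is $\Z^2$. The fluxes are i.i.d.\ and their density
$\varrho$ with respect to the normalized Haar measure of $\R/2\pi\Z$ satisfies
$M_0^{-1}\le\varrho\le M_0$.

\medskip

Let $H_L$ be the restriction of $H$ to the box
$\Lambda_L=\{1,\dots,L\}^d\times F$. In case {\bf (F)} its spectrum depends
only on the fluxes. For an interval $I\subset\R$ we put
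$$
    N_L(I):=|\Lambda_L|^{-1}\,\E\Tr{\bf 1}_I(H_L).
$$
A selfadjoint perturbation of rank $k$ changes the number of eigenvalues in
$I$ by at most $2k$. Cutting $\Lambda_{L'}$ into translates of $\Lambda_L$ and
a remainder, we see that $|N_{L'}(I)-N_L(I)|\le C/L+CL/L'$ for $L'\ge L$.
Hence $N_L$ converges to a probability measure $N$, the density of states
measure, and
\be\label{finite}
    |N(I)-N_L(I)|\le C/L
\ee
uniformly in $I$.

\section{Main results}\label{sec:results}

Our first theorem concerns independent amplitudes.

\begin{theorem}\label{thm:hop}
Let $d\ge2$ and assume {\bf (G)} and {\bf (H)}. Then there is a constant
$C=C(\G,\alpha,M_0)$ such that for all $0<\e\le10^{-2}$
\be\label{main}
    N([-\e,\e])\le C\,\frac{(\log|\log\e|)^{d+3/2}}{|\log\e|^{1+d/2}} .
\ee
\end{theorem}

Independent fluxes are in general not generated by independent phases.
Nevertheless, the same bound holds for them.

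\begin{theorem}\label{thm:flux}
Assume {\bf (F)}. Then there is a constant $C=C(M_0)$ such that for all
$0<\e\le10^{-2}$
$$
    N([-\e,\e])\le C\,\frac{(\log|\log\e|)^{7/2}}{|\log\e|^{2}} .
$$
\end{theorem}

The following consequences are immediate.

\begin{corollary}
In the setting of either theorem,
$\int_{[-1,1]}\big|\log|E|\big|^{\beta}\,N(\rd E)<\infty$ for every
$0<\beta<1+d/2$. If $d\ge3$, then there is no Dyson singularity:
$$
    \lim_{\e\to0}|\log\e|^2\,N([-\e,\e])=0 .
$$
\end{corollary}

\noindent
{\it Remark.} Connectedness cannot be omitted from {\bf (G)}, since an array
of decoupled chains obeys \eqref{dyson} in any dimension. Neither can
\eqref{weights} be omitted: if the two colours have different densities, as on
the Lieb lattice, then $N$ has an atom at zero. We do not claim that the
exponent $1+d/2$ is optimal.

\medskip

Section \ref{sec:ideas} describes the strategy. In Section \ref{sec:proof} we
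deduce both theorems from one estimate on a finite torus, Proposition
\ref{prop:key}. Section \ref{sec:prop} reduces this proposition to three
lemmas, which are proved in Section \ref{sec:lemmas}. The appendices contain
the passage from boxes to tori and a Poincar\'e inequality.

Throughout, $C$ and $c$ stand for positive constants that depend only on $\G$
and on the constants in the hypotheses. Their values may differ between
occurrences.

\section{Main ideas of the proof}\label{sec:ideas}

If the moduli of the amplitudes are random, one may try to move an eigenvalue
$\lambda$ by rescaling them. Homogeneity gives
$\sum_e|t_e|\,\partial\lambda/\partial|t_e|=\lambda$. This can bound the
density of $\log|\lambda|$, but it does not show that this density decays at
$-\infty$.

We use instead the imaginary gauge transformations
\be\label{gauge}
    (K_u)_{wb}:=e^{u(w)-u(b)}K_{wb},
\ee
where $u$ is a real function on the vertices. They multiply $\det K$ by an
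explicit factor, and they change each singular value by a factor at most
$e^{2\|u\|_\infty}$. On a chain, $u$ can be chosen to remove the disorder from
the moduli. It is then a random walk, and its valleys of depth $|\log\e|$
produce \eqref{dyson}. Motrunich, Damle and Huse \cite{MDH} argued that in two
dimensions, too, the small eigenvalues come from the extrema of an effective
random surface. We define such a surface by a convex minimization problem and
control it in three steps.

First, on a torus of side $L$ there is, with high probability, a function $u$
such that both $K_u$ and $K_u^{-1}$ are bounded by a power of $L$ (Lemma
\ref{lm:scaling}). Thus all superpolynomially small singular values are
explained by a surface. This step combines the fractional moment bound of
Aizenman and Molchanov \cite{AM} with two facts from matrix analysis. One is
Rump's relation between cycle products and the componentwise distance to the
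singular matrices \cite{R1,R2}. The other is the cycle criterion for diagonal
scaling \cite{FP}. We prove the versions that we need. For componentwise
condition numbers of random sparse matrices see also Cheung and Cucker
\cite{CC}.

Second, we penalize the averages of $u$ over blocks of side $r$. By duality,
the penalty acts like an external field that is constant on each block.
Translation invariance and concavity show that a fixed field of this kind costs
nothing on average. The field has only one degree of freedom per block, so by
concentration even the worst field costs only about $r^{-d/2}$ per site (Lemma
\ref{lm:cost}). This is the fluctuation scale of the Imry--Ma argument
\cite{IM}.

Third, the minimizer of the penalized problem is bounded by $r$, up to
logarithms (Lemma \ref{lm:max}). This follows from a truncation argument of
De Giorgi--Stampacchia type \cite{St}, and it is here that the connectedness
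of the lattice is essential.

Finally we take $r$ slightly smaller than $|\log\e|$. Each singular value of
$K$ below $\e$ then contributes about $|\log\e|$ to the cost. Hence their
density is at most about $r^{-d/2}/|\log\e|$.

\section{Proof of the bound on the density of states}\label{sec:proof}

We work on the torus $\G/L\Z^d$, with $L$ so large that it has no multiple
edges. Let $B$, $W$ and $\cE$ be its sets of black vertices, white vertices
and edges. Summing \eqref{weights} over either colour gives
$|B|=|W|=:n$. Thus $n=|F|L^d/2$ and $|\cE|\le qn$. For $t\in\C^\cE$ let $K$ be
the $W\times B$ matrix with $K_{wb}=t_{wb}$ if $wb\in\cE$ and $K_{wb}=0$
otherwise. We write $s_j(\cdot)$ for the ordered singular values and set
$$
    \nu(\e):=\#\{j: s_j(K)\le\e\}.
$$

A function of $t$ is called gauge invariant if it is unchanged under
$t_{wb}\mapsto e^{i\phi(w)-i\phi(b)}t_{wb}$ for all real $\phi$. Fix
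$\alpha\in(0,1]$ and $M\ge1$, and let
$\Omega:=\{t\in\C^\cE: |t_e|\le L^M\mbox{ for all }e\}$. We call a probability
measure $\P_L$ on $\Omega$, with expectation $\E_L$, {\it admissible} if it has
the following properties.

\medskip\noindent
{\bf (T1)} It is invariant under the translations of the torus.

\medskip\noindent
{\bf (T2)} For every $e$, the conditional law $\mu_e$ of $t_e$ given all other
amplitudes satisfies $\sup_{z\in\C}\int|\zeta-z|^{-\alpha}\mu_e(\rd\zeta)\le M$
almost surely.

\medskip\noindent
{\bf (T3)} Let $f:\Omega\to\R$ be continuous and gauge invariant, and suppose
that $f$ changes by at most $1$ when a single amplitude is changed. Then
$$
    \P_L\big\{|f-\E_Lf|\ge\xi\big\}\le M\exp\Big(-\frac{\xi^2}{ML^d}\Big),
    \qquad \xi\ge0 .
$$

The next lemma is proved in Appendix \ref{app:torus}.

\begin{lemma}\label{lm:torus}
Assume {\bf (G)} and {\bf (H)}, or assume {\bf (F)}. There are constants
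$\alpha$, $M$ and $C$ such that for every sufficiently large $L$ there is an
admissible measure $\P_L$ with
$$
   \P\big\{\Tr{\bf 1}_{[-\e,\e]}(H_L)>2k+CL^{d-1}\big\}
   \le C\,\P_L\{\nu(\e)>k\}+\frac1L
$$
for all $\e>0$ and $k\ge0$.
\end{lemma}

The heart of the matter is the following statement, where $K_u$ is given by
\eqref{gauge}.

\begin{proposition}\label{prop:key}
Assume {\bf (G)} and let $\P_L$ be admissible. Set
\be\label{eta}
    \eta:=L^{-a},\qquad a:=3d+1+(d+2)/\alpha .
\ee
There are constants $C_1$ and $L_0$, depending only on $\G$, $\alpha$ and $M$,
with the following property. If $L\ge L_0$ and $r$ divides $L$, then with
probability at least $1-1/L$ the matrix $K$ is invertible and there is a
function $u:B\cup W\to\R$ such that
\be\label{key1}
    \|u\|_\infty\le C_1r(\log L)^2
\ee
and
\be\label{key2}
    \sum_{j=1}^n\log\Big(1+\frac{\eta^2}{s_j(K_u)^2}\Big)
    \le C_1L^dr^{-d/2}(\log L)^{3/2}.
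\ee
\end{proposition}

\noindent
{\bf Proof of Theorems \ref{thm:hop} and \ref{thm:flux}.}
Put $\ell:=|\log\e|$. Since $N$ is a probability measure, we may assume that
$\ell$ is large. Choose
$$
    r:=\big\lfloor c_0\,\ell\,(\log\ell)^{-2}\big\rfloor,\qquad L:=r^{d+1}.
$$
Then $\log L\le(d+1)\log\ell$. If $c_0>0$ is a sufficiently small constant,
we therefore have, for large $\ell$,
\be\label{choice}
    2C_1r(\log L)^2+a\log L\le\ell/2 .
\ee
Let $\P_L$ be the measure from Lemma \ref{lm:torus} and consider the event of
Proposition \ref{prop:key}. If $s_j(K)\le\e$, then \eqref{key1} and
\eqref{choice} give
$$
    s_j(K_u)\le e^{2\|u\|_\infty}e^{-\ell}\le\eta\,e^{-\ell/2}.
$$
Such an index contributes at least $\ell$ to the sum in \eqref{key2}, and all
terms of this sum are nonnegative. Hence
$$
    \P_L\{\nu(\e)>k\}\le\frac1L,\qquad
    k:=C_1\,\ell^{-1}L^dr^{-d/2}(\log L)^{3/2}.
$$
By Lemma \ref{lm:torus} and \eqref{finite},
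$$
    N([-\e,\e])\le C\,\ell^{-1}r^{-d/2}(\log L)^{3/2}+\frac CL .
$$
The first term is at most $C\ell^{-1-d/2}(\log\ell)^{d+3/2}$. For large $\ell$
we have $r\ge\ell^{3/4}$, so $1/L\le\ell^{-3(d+1)/4}\le\ell^{-1-d/2}$. This
proves both theorems. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:prop}

From now on $L$ is sufficiently large. We consider functions
$u:B\cup W\to\R$ that satisfy
\be\label{order}
    u(w)\le u(b)\qquad\mbox{for all } wb\in\cE .
\ee
Let $\cU$ be the compact convex set of those among them with
$\|u\|_\infty\le L^{d+1}$. We define
$$
   \Phi(X):=\frac12\log\det(X^*X+\eta^2),\qquad
   \cF(u):=\Phi(K_u)+\sum_{b\in B}u(b)-\sum_{w\in W}u(w),
$$
and, for any function $v$ on the vertices,
$$
    \|\nabla v\|:=\sum_{e=wb}p_e\,|v(b)-v(w)| .
$$
The functional $\cF$ is gauge invariant, and it does not change when a
constant is added to $u$. We record four further properties.

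\medskip\noindent
(i) We have $\log|\det K_u|=\log|\det K|+\sum_Wu-\sum_Bu$. Thus, if $K$ is
invertible,
\be\label{excess}
    \cF(u)-\log|\det K|=\frac12\sum_{j=1}^n\log\Big(1+\frac{\eta^2}{s_j(K_u)^2}\Big).
\ee

\noindent
(ii) $\cF$ is convex. Indeed, by the Cauchy--Binet formula,
$$
   \det(K_u^*K_u+\eta^2)=\sum_{\substack{W'\subset W,\ B'\subset B\\|W'|=|B'|}}
   \eta^{2(n-|B'|)}\,|\det K_{W',B'}|^2
   \exp\Big(2\sum_{W'}u-2\sum_{B'}u\Big),
$$
and the logarithm of a sum of exponentials of affine functions is convex.

\medskip\noindent
(iii) If $u$ satisfies \eqref{order} and $t\in\Omega$, then the entries of
$K_u$ are bounded by $L^M$. Together with \eqref{weights} this gives
\be\label{TV}
    \|K_u\|\le qL^M,\qquad \sum_Bu-\sum_Wu=\|\nabla u\| .
\ee

\noindent
(iv) If $X$ and $X'$ are $n\times n$ matrices of norm at most $qL^M$, then
\be\label{rank}
    |\Phi(X)-\Phi(X')|\le\kappa\,\operatorname{rank}(X-X'),\qquad
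    \kappa:=\frac12\log\Big(1+\frac{q^2L^{2M}}{\eta^2}\Big)\le C\log L .
\ee
To see this, write
$$
   \Phi(X)=n\log\eta+\int_0^{qL^M}\#\{j:s_j(X)>s\}\,\frac{s\,\rd s}{s^2+\eta^2},
$$
and note that by the min-max principle the counting functions of $X$ and $X'$
differ by at most $\operatorname{rank}(X-X')$.

\medskip

We partition the torus into $(L/r)^d$ blocks, the translates of $\Lambda_r$ by
$r\Z^d$, and denote the set of blocks by $\cQ$. For $Q\in\cQ$ we write
$$
   S_Q(v):=\sum_{x\in Q}v(x),\qquad
   O_Q(v):=\sum_{x\in Q}\Big|v(x)-\frac{S_Q(v)}{|Q|}\Big| .
$$
By Appendix \ref{app:poincare} there is a constant $C_P\ge1$, depending only
on $\G$, such that
\be\label{poincare}
    \sum_{Q\in\cQ}O_Q(v)\le C_P\,r\,\|\nabla v\| .
\ee
We introduce the penalty and the reference value
$$
   \cP(u):=\gamma\sum_{Q\in\cQ}|S_Q(u)|,\quad \gamma:=\frac1{8C_Pr},\qquad
   f_0:=\min\Big\{\cF(u): u\in\cU,\ \sum_xu(x)=0\Big\}.
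$$
The three steps of Section \ref{sec:ideas} now read as follows.

\begin{lemma}\label{lm:scaling}
With probability at least $1-\frac1{2L}$, the matrix $K$ is invertible and
$$
    f_0\le\log|\det K|+1 .
$$
\end{lemma}

\begin{lemma}\label{lm:cost}
With probability at least $1-\frac1{2L}$,
$$
    \min_{\cU}\,(\cF+\cP)\le f_0+CL^dr^{-d/2}(\log L)^{3/2}.
$$
\end{lemma}

\begin{lemma}\label{lm:max}
For every $t\in\Omega$, any minimizer $u$ of $\cF+\cP$ on $\cU$ satisfies
$\|u\|_\infty\le Cr(\log L)^2$.
\end{lemma}

To obtain Proposition \ref{prop:key}, let $u$ minimize $\cF+\cP$ on $\cU$.
Then \eqref{key1} is Lemma \ref{lm:max}. Since $\cP\ge0$, on the intersection
of the events of Lemmas \ref{lm:scaling} and \ref{lm:cost} we have
$$
    \cF(u)\le\log|\det K|+1+CL^dr^{-d/2}(\log L)^{3/2}.
$$
In view of \eqref{excess} and $r\le L$, this gives \eqref{key2}. \qed

\section{Proof of the three lemmas}\label{sec:lemmas}

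\noindent
{\bf Proof of Lemma \ref{lm:scaling}.}
Set
$$
    R:=(4LM|\cE|)^{1/\alpha},\qquad \delta:=\frac1{2R|\cE|}.
$$
By \eqref{eta} we have $n^2/\delta\le L^a=1/\eta$ for large $L$.

\medskip\noindent
{\it Step 1: stable invertibility.} We show that with probability at least
$1-\frac1{2L}$,
\be\label{stable}
    \det(K+Z)\ne0\quad\mbox{for every complex matrix $Z$ supported on $\cE$
    with } \max_e|Z_e|\le\delta .
\ee

The polynomial $D(t):=\det K$ is affine in each variable. The weights $p_e$
form a doubly stochastic matrix, so by Birkhoff's theorem the torus has a
perfect matching. Different matchings give different monomials, hence
$D\not\equiv0$. By {\bf (T2)} the conditional laws $\mu_e$ have no atoms. By
induction on the number of variables, every nonzero polynomial that is affine
in each variable is therefore nonzero almost surely.

For $S\subset\cE$ let $D_S:=\big(\prod_{e\in S}\partial/\partial t_e\big)D$.
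We claim that
\be\label{fm}
    \E_L|D_S/D|^\alpha\le M^{|S|}.
\ee
We may assume $D_S\not\equiv0$. Write $S=\{e_1,\dots,e_k\}$ and
$S_j=\{e_1,\dots,e_j\}$. None of the $D_{S_j}$ vanishes identically, and
$$
    D_{S_{j-1}}=(t_{e_j}-z_j)\,D_{S_j},
$$
where $z_j$ is a rational function that does not depend on
$t_{e_1},\dots,t_{e_j}$. Thus
$|D_S/D|^\alpha=\prod_{j=1}^k|t_{e_j}-z_j|^{-\alpha}$. Only the first factor
depends on $t_{e_1}$, so by {\bf (T2)} it can be replaced by $M$ inside the
expectation. Continuing with $t_{e_2},\dots,t_{e_k}$, we get \eqref{fm}.

By Markov's inequality, the probability that $|D_S|>R^{|S|}|D|$ for some
nonempty $S$ is at most
$$
    (1+MR^{-\alpha})^{|\cE|}-1\le e^{1/(4L)}-1\le\frac1{2L}.
$$
Outside this event, Taylor's formula gives, for $Z$ as in \eqref{stable},
$$
   \Big|\frac{\det(K+Z)}{\det K}-1\Big|
   \le\sum_{S\ne\emptyset}(R\delta)^{|S|}
   =(1+R\delta)^{|\cE|}-1\le e^{1/2}-1<1 .
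$$
This proves \eqref{stable}. The rest of the proof is deterministic. We assume
\eqref{stable} and write $G:=K^{-1}$.

\medskip\noindent
{\it Step 2: cycle products.} Let $w_ib_i$, $i\in\Z/k\Z$, be $k\ge1$ pairwise
disjoint edges. We show that
\be\label{cycle}
    \zeta:=\Big(\prod_i|G(b_i,w_{i+1})|\Big)^{1/k}\le\frac n\delta .
\ee
We may assume $\zeta>0$. By the definition of $\zeta$ there are numbers
$\rho_i>0$ with $|G(b_i,w_{i+1})|\rho_{i+1}=\zeta\rho_i$ for all $i$. Let
$\theta_i$ be auxiliary independent uniform angles. Define $x\in\C^W$ by
$x(w_i)=\rho_ie^{i\theta_i}$ and $x=0$ elsewhere, and put $y:=Gx$.

If all angles except $\theta_{i+1}$ are fixed, then $y(b_i)$ is uniformly
distributed on a circle of radius $\zeta\rho_i$. An open disk of radius
$s\le1$ meets a unit circle in an arc of length at most $2\arcsin s\le\pi s$.
Hence the probability that $|y(b_i)|<\zeta\rho_i/k$ is at most $1/(2k)$. We can
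therefore choose the angles so that $|y(b_i)|\ge\zeta\rho_i/k$ for every $i$.

Let $Z_{w_ib_i}:=-x(w_i)/y(b_i)$ and let all other entries of $Z$ vanish. Then
$(K+Z)y=x-x=0$, $y\ne0$, and the entries of $Z$ are bounded by $k/\zeta$. By
\eqref{stable} we must have $k/\zeta>\delta$. Since $k\le n$, \eqref{cycle}
follows.

\medskip\noindent
{\it Step 3: construction of $u$.} Consider the directed graph on $B\cup W$
with the following arrows. For $wb\in\cE$ there is an arrow from $b$ to $w$ of
length $0$. Whenever $G(b,w)\ne0$, there is an arrow from $w$ to $b$ of length
$\log(n/\delta)-\log|G(b,w)|$.

The arrows of the first kind in a simple directed cycle correspond to pairwise
disjoint edges. So by \eqref{cycle} no directed cycle has negative length. Let
$u(x)$ be the minimal length of a directed path that ends at the vertex $x$,
the empty path included. This number is finite, and along any arrow $u$
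increases by at most the length of that arrow. Hence $u$ satisfies
\eqref{order}, and
$$
    |K_u^{-1}(b,w)|=e^{u(b)-u(w)}|G(b,w)|\le n/\delta
$$
for all $b$ and $w$. By \eqref{excess},
$$
   \cF(u)-\log|\det K|\le\frac{\eta^2}2\sum_{b,w}|K_u^{-1}(b,w)|^2
   \le\frac{\eta^2n^4}{2\delta^2}\le1 .
$$

We subtract a constant so that $\sum_xu(x)=0$. It remains to check that
$u\in\cU$. By \eqref{TV},
$$
   n\log\eta+\|\nabla u\|\le\cF(u)\le\log|\det K|+1\le n\log(qL^M)+1 .
$$
The torus is connected and the weights $p_e$ are bounded below. Thus
$\|u\|_\infty\le C\|\nabla u\|\le CL^d\log L\le L^{d+1}$. \qed

\bigskip\noindent
{\bf Proof of Lemma \ref{lm:cost}.}
For $\sigma\in[-1,1]^\cQ$ define
$$
    f(\sigma):=\min_{u\in\cU}\Big[\cF(u)+\gamma\sum_{Q\in\cQ}\sigma_QS_Q(u)\Big].
$$
The bracket is continuous, convex in $u$ and affine in $\sigma$, and both
variables range over compact convex sets. Its maximum over $\sigma$ is
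$\cF(u)+\cP(u)$. The minimax theorem \cite{Si} allows us to exchange the
minimum and the maximum, so
\be\label{minimax}
    \min_\cU\,(\cF+\cP)=\max_\sigma f(\sigma).
\ee

Fix a deterministic $\sigma$. The translations by $r\Z^d$ preserve $\cU$ and
act transitively on $\cQ$. By {\bf (T1)}, $\E_Lf$ takes the same value on all
translates of $\sigma$. Their average $\bar\sigma$ is a constant vector. Since
$f$ is a minimum of affine functions, it is concave, and so
$\E_Lf(\sigma)\le\E_Lf(\bar\sigma)$. Moreover $f(\bar\sigma)\le f_0$, because
$\sum_Q\bar\sigma_QS_Q(u)=0$ whenever $\sum_xu(x)=0$. We conclude that
\be\label{mean}
    \E_L\big[f(\sigma)-f_0\big]\le0 .
\ee

Changing one amplitude changes $K_u$ by a matrix of rank at most one. By
\eqref{TV} and \eqref{rank}, this changes $\cF(u)$ by at most $\kappa$,
uniformly in $u\in\cU$. The same is then true of $f(\sigma)$ and of $f_0$.
Both are continuous and gauge invariant functions of $t$. We apply {\bf (T3)}
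to $(f(\sigma)-f_0)/(2\kappa)$ and use \eqref{mean} to get
\be\label{conc}
   \P_L\big\{f(\sigma)-f_0\ge2\kappa\xi\big\}\le M\exp\Big(-\frac{\xi^2}{ML^d}\Big).
\ee

Since $\gamma\le1$, the definition of $\cU$ gives
$|f(\sigma)-f(\sigma')|\le2nL^{d+1}\|\sigma-\sigma'\|_\infty$. Hence there is
a deterministic grid in $[-1,1]^\cQ$, with at most $L^{2d+2}$ values per
coordinate, on which the maximum of $f$ is attained up to an error $1$. We
choose
$$
    \xi^2:=(2d+4)ML^d\,|\cQ|\log L
$$
and sum \eqref{conc} over the grid. The result is at most
$ML^{-2|\cQ|}\le\frac1{2L}$. Outside an event of this probability,
$$
    \max_\sigma f(\sigma)\le f_0+2\kappa\xi+1\le f_0+CL^dr^{-d/2}(\log L)^{3/2},
$$
where we used $|\cQ|=(L/r)^d$ and $\kappa\le C\log L$. Now \eqref{minimax}
completes the proof. \qed

\bigskip\noindent
{\bf Proof of Lemma \ref{lm:max}.}
For $h\ge0$ we split $u=\tau+v$, where $\tau:=\max(-h,\min(u,h))$. Then
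$|v|=(|u|-h)_+$. Both $\tau$ and $v$ are nondecreasing functions of $u$, so
they satisfy \eqref{order}. In particular $\tau\in\cU$, and by \eqref{TV}
$$
    \cF(u)-\cF(\tau)=\Phi(K_u)-\Phi(K_\tau)+\|\nabla v\| .
$$
Let $m(h):=\#\{x:|u(x)|>h\}$. The matrix $K_u-K_\tau$ is supported in the rows
and columns indexed by these $m(h)$ vertices, so its rank is at most $m(h)$.
The minimality of $u$ and \eqref{rank} give
\be\label{cacc}
    \|\nabla v\|+\cP(u)-\cP(\tau)\le\kappa\,m(h).
\ee

We claim that for every block $Q$
\be\label{blockineq}
    8\,O_Q(v)+|S_Q(u)|-|S_Q(\tau)|\ge\frac34\,V_Q,\qquad
    V_Q:=\sum_{x\in Q}|v(x)| .
\ee
We always have $|S_Q(u)|-|S_Q(\tau)|\ge-V_Q$. This proves \eqref{blockineq} if
$O_Q(v)\ge V_Q/4$.

Suppose now that $O_Q(v)<V_Q/4$. Then $|S_Q(v)|\ge V_Q-O_Q(v)>\frac34V_Q$, and
by symmetry we may assume $S_Q(v)>0$. Each $x\in Q$ with $v(x)\le0$
contributes more than $3V_Q/(4|Q|)$ to $O_Q(v)$, so there are fewer than
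$|Q|/3$ such vertices. On them $\tau\ge-h$, while $\tau=h$ on all other
vertices of $Q$. Hence $S_Q(\tau)\ge0$ and
$$
    |S_Q(u)|-|S_Q(\tau)|=S_Q(v)>\tfrac34V_Q .
$$
This proves \eqref{blockineq}.

By \eqref{poincare} and the choice of $\gamma$ we have
$\|\nabla v\|\ge8\gamma\sum_QO_Q(v)$. We multiply \eqref{blockineq} by
$\gamma$, sum over $Q$ and use \eqref{cacc}. The outcome is
$$
    Y(h):=\sum_x\big(|u(x)|-h\big)_+\le h_0\,m(h),\qquad
    h_0:=\frac{4\kappa}{3\gamma}\le Cr\log L .
$$
The function $Y$ is continuous and piecewise linear, and $Y'=-m$ except at
finitely many points. Therefore
$$
    Y(h)\le Y(0)\,e^{-h/h_0}\le2nL^{d+1}e^{-h/h_0}.
$$
For $h=h_0\log(2nL^{d+1})$ we get $Y(h)\le1$, and so
$\|u\|_\infty\le h+1\le Cr(\log L)^2$. \qed

\appendix

\section{Periodic ensembles}\label{app:torus}

{\bf Proof of Lemma \ref{lm:torus}.}
We identify the vertices of the torus with $\Lambda_L$. The edges of the torus
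are then the edges of the box together with $O(L^{d-1})$ edges that wrap
around. The Hamiltonian \eqref{ham} on the torus has the eigenvalues
$\pm s_j(K)$. Deleting the wrapping edges turns it into $H_L$. Thus for every
$t\in\C^\cE$
\be\label{boxtorus}
    \Tr{\bf 1}_{[-\e,\e]}(H_L)\le2\nu(\e)+CL^{d-1}.
\ee
We will use Azuma's inequality \cite{McD}: a martingale with $k$ increments,
each bounded by $b_0$ in absolute value, deviates from its initial value by
$\xi$ or more with probability at most $2\exp(-\xi^2/(2kb_0^2))$.

\medskip\noindent
{\it Case {\bf (H)}.} Take independent amplitudes on $\cE$ with the given
periodic laws. If $M\ge(d+2)/\alpha$ and $L$ is large, Markov's inequality
shows that $t\notin\Omega$ has probability at most
$|\cE|M_0L^{-\alpha M}\le1/L$. Let $\P_L$ be the law conditioned on
$t\in\Omega$. It is a translation invariant product measure, and {\bf (T2)}
holds if $M\ge2M_0$. For $f$ as in {\bf (T3)}, revealing the amplitudes one by
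one gives a martingale with $|\cE|\le CL^d$ increments bounded by $1$. So
{\bf (T3)} holds for large $M$. The conditioning changes probabilities by at
most $1/L$, and the claim follows from \eqref{boxtorus}.

\medskip\noindent
{\it Case {\bf (F)}.} The torus is $(\Z/m\Z)^2$ with $m=2L$. It has $m^2$
plaquettes, of which $(m-1)^2$ lie in the box, and $2m$ wrapping edges. Let
$\omega_\square$ be the flux through the plaquette $\square$. We define $\P_L$
as the law of $t_{wb}=e^{iA(w,b)}$ when the phases have a joint density
proportional to $\prod_\square\varrho(\omega_\square)$.

Property {\bf (T1)} is clear. Each edge lies in two plaquettes, so the
conditional density of its phase is at most $M_0^4$. This gives {\bf (T2)}
with $\alpha=1/2$.

If the phases are independent and uniform, the fluxes are uniformly
distributed on the subgroup $\{\sum_\square\omega_\square=0\}$. Hence, under
$\P_L$, the law of the fluxes in the box has the density
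\be\label{density}
   \frac{\varrho^{*(2m-1)}\big(-\sum_{\square\subset\Lambda_L}\omega_\square\big)}
   {\varrho^{*m^2}(0)}\in[M_0^{-2},M_0^2]
\ee
with respect to their i.i.d.\ law $\P$. Here we used that every convolution
power of $\varrho$ takes values in $[M_0^{-1},M_0]$. The spectrum of $H_L$
depends only on these fluxes. So the inequality of the lemma follows from
\eqref{boxtorus} and \eqref{density}.

It remains to verify {\bf (T3)}. Given the fluxes in the box, choose the gauge
in which $A$ vanishes on the horizontal edges and on the leftmost column of
vertical edges. Set $A=0$ on the wrapping edges, and let $g$ be the value of
$f$ at this configuration. Any configuration of phases with the same fluxes in
the box is gauge equivalent to one that differs from it only on the wrapping
edges. Thus $|f-g|\le2m$.

Under $\P$, the phases of the vertical edges in one row form a random walk on
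the circle with step density $\varrho$. Different rows are independent. Since
$\varrho\ge M_0^{-1}$, two such walks can be coupled so that at each step they
merge with probability at least $M_0^{-1}$. The expected number of positions
where they differ, the initial one included, is then at most $M_0$. We reveal
the fluxes row by row, from left to right. By the coupling, each flux changes
the conditional expectation of $g$ by at most $M_0$. Azuma's inequality and
\eqref{density} yield
$$
   \P_L\big\{|f-\E g|\ge\xi+2m\big\}\le2M_0^2\exp\Big(-\frac{\xi^2}{2M_0^2m^2}\Big).
$$
Integrating over $\xi$ gives $|\E_Lf-\E g|\le Cm$. Since $m=2L$ and $d=2$,
these two bounds imply {\bf (T3)} for a sufficiently large $M$. \qed

\section{Poincar\'e inequality}\label{app:poincare}

{\bf Proof of \eqref{poincare}.}
Let $g$ be a function on a cube $Q_0\subset\Z^d$ of side $r$, with average
$\bar g$. Join each ordered pair of points of $Q_0$ by the path that adjusts
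the coordinates one after the other. Each nearest neighbour bond lies on at
most $r^{d+1}$ of these paths. Therefore
\be\label{cube}
   \sum_{z\in Q_0}|g(z)-\bar g|\le r^{-d}\sum_{z,z'\in Q_0}|g(z)-g(z')|
   \le r\sum_{\substack{\{z,z'\}\subset Q_0\\|z-z'|=1}}|g(z)-g(z')| .
\ee

Now fix $o\in F$ and put $g(z):=v(z,o)$. Since $\G$ is connected, we can fix
finite paths in $\G$ from $(0,o)$ to each vertex $(0,\iota)$, $\iota\in F$, and
to each vertex $({\bf e}_i,o)$, where ${\bf e}_1,\dots,{\bf e}_d$ are the unit
vectors. Summing the triangle inequality over all translates of these paths on
the torus, we obtain
\be\label{paths}
   \sum_{z,\iota}|v(z,\iota)-g(z)|+\sum_{z,i}|g(z+{\bf e}_i)-g(z)|\le C\|\nabla v\| .
\ee
For a block $Q=Q_0\times F$ we have
$$
   O_Q(v)\le2\sum_{x\in Q}|v(x)-\bar g|
   \le2\sum_{(z,\iota)\in Q}|v(z,\iota)-g(z)|+2|F|\sum_{z\in Q_0}|g(z)-\bar g| .
$$
We sum over the blocks and insert \eqref{cube} and \eqref{paths}. This gives
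\eqref{poincare}. \qed

\end{document}
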